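# QUANTUM HAMILTONIAN REDUCTION AND EXTENDED SUPERCONFORMAL ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian reduction of the N=1 osp(2|2) supercurrent algebra is known to give the N=2 superconformal algebra. We decide when the same enhancement occurs for the quantum reduction of an arbitrary basic Lie superalgebra $\mathfrak g$, for every osp(1|2) embedding and every non-critical level. The reduced algebra is N=2 superconformal exactly when $\dim\mathfrak g$ is even and the sl(2) of the embedding lies in an osp(2|2) subalgebra. All its N=2 structures are described by level-independent linear algebra. The method also gives infinite families of W-algebras with N=3 and with small N=4 symmetry.

## 1. Introduction

Superconformal algebras arise from current algebras by Hamiltonian reduction [1]. Sabra [2] carried out the reduction of osp(2|2) classically in N=1 superspace and found a second supercurrent, so that the result has N=2 symmetry. The quantum reduction in superspace was developed for general osp(1|2) embeddings in [3,4], and its N=1 superconformal symmetry was proved in [5]. It is isomorphic to the ordinary W-algebra of [6,7] tensored with free fields of weight 1/2. This was argued in [3], in the spirit of [8], and proved in [9,10].

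Extended supersymmetry has been established for particular families. It holds for the principal reduction of sl(n+1|n) [11,12] and for the minimal reductions that give the N=2, 3 and 4 algebras themselves [7,10]. The most general result we know is that of [13], which treats cosets of the hook-type reductions in type A. That paper traces the second supersymmetry to the existence of two odd square roots of one even nilpotent element, an idea we use throughout. Ragoucy, Sevrin and Sorba [14] argued from gauged WZW models that sl(2|1) embeddings give N=2 algebras in general. Without reduction, N=2 structures are governed by Manin triples and the Kazama–Suzuki conditions [15–17]. We know of no proof for general embeddings and of no necessary and sufficient condition. Both are given here.

We first recall the reduction. Let $\mathfrak g$ be a basic simple Lie superalgebra, let $k\neq-h^\vee$, and put $\langle a,b\rangle=(k+h^\vee)(a|b)$. Adjoints and orthogonality refer to this form. Fix an sl(2) subalgebra with $[x,E]=E$, $[x,F]=-F$, $[E,F]=2x$. Let $\mathfrak g_j$ be the eigenspaces of $\operatorname{ad}x$, and let $\mathfrak g^\natural$ be the centralizer of this sl(2).

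A *square root* of $F$ is an odd $f\in\mathfrak g_{-1/2}$ with $[f,f]=-2F$. We assume that one exists and fix it. With $e=[E,f]$, the Jacobi identity gives

$$[F,f]=0,\qquad [e,f]=-2x,\qquad [e,F]=-f, \tag{1.1}$$

and $E,e,x,f,F$ span a subalgebra $\mathfrak s\cong\mathrm{osp}(1|2)$. Let $\mathfrak h$ be the centralizer of $\mathfrak s$. Finite-dimensional $\mathfrak s$-modules are completely reducible, and in a simple one $f$ maps each weight space onto the next lower one. Hence $\mathfrak g_0=\mathfrak h\perp\mathfrak q$, where $\operatorname{ad}f$ gives bijections $\mathfrak g_{1/2}\to\mathfrak q\to\mathfrak g_{-1/2}$.

We use the following facts about $W=W^k(\mathfrak g,F)$ [7, Theorems 2.1 and 4.1].

- $W$ consists of the BRST-closed elements of the algebra generated by the ghost-improved currents $J^{(a)}$, $a\in\mathfrak g_{\le0}$, and the neutral fields $\Phi_b$, $b\in\mathfrak g_{1/2}$.
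- $W$ is freely generated by fields of weight $1+j$ labelled by $a\in\mathfrak g_{-j}\cap\ker\operatorname{ad}F$. Each is $J^{(a)}$ plus a differential polynomial in the $\Phi$'s and the currents of higher degree.

Thus $W_{1/2}=0$. The space $W_1$ consists of currents $J_a$ with $a\in\mathfrak g^\natural$, and $W_{3/2}$ of fields $\Gamma_v$ with $v\in\mathfrak g_{-1/2}$, $[F,v]=0$. These fields are primary. (The anomaly of $J_a$ involves $(x|a)$ and the supertrace of $\operatorname{ad}a$ on $\mathfrak g_{>0}$, and both vanish.) Also $J_{a(0)}J_b=J_{[a,b]}$ and $J_{a(0)}\Gamma_v=\Gamma_{[a,v]}$.

The reduced algebra is

$$\mathcal S=W\otimes\mathcal F(\mathfrak h), \tag{1.2}$$

where $\mathcal F(\mathfrak h)$ is generated by free fields $\psi_a$ of weight 1/2 and parity opposite to $a\in\mathfrak h$. Let $L$ be its standard Virasoro field and $c$ its central charge. Up to isomorphism $(\mathcal S,L)$ does not depend on $f$, since the even and odd dimensions of $\mathfrak h$ do not. By [10], $\mathcal S$ is the algebra of the superspace reduction; none of our proofs uses that identification.

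**Theorem 1.** *$\mathcal S$ contains an N=2 superconformal algebra with Virasoro field $L$ if and only if $\dim\mathfrak g$ is even and $E,x,F$ lie in a subalgebra isomorphic to osp(2|2).*

**Theorem 2.** *Let $\mathfrak s\subset\mathfrak a\cong\mathrm{osp}(2|2)$, and suppose that the centralizer $\mathfrak z$ of $\mathfrak a$ is nondegenerate. Then the commutant in $\mathcal S$ of the N=1 current algebra of $\mathfrak z$ has a canonical N=2 structure. The N=2 structures on $\mathcal S$ itself that come from $\mathfrak a$ correspond to the Manin triples of $\mathfrak z$.*

Nondegeneracy holds, for example, whenever $\mathfrak g$ is completely reducible under $\mathfrak a$.

Section 2 finds all N=1 supercurrents of $\mathcal S$. Section 3 finds all second supercurrents and proves both theorems. Section 4 treats N=3 and N=4, and Section 5 discusses the results.

## 2. Quantum N=1 superVirasoro algebra

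A *supercurrent* is an odd primary field $G$ of weight 3/2 with $[G_\lambda G]=2L+\frac c3\lambda^2$.

### 2.1 Realization of the BRST complex

For a Lie superalgebra $\mathfrak k$ with a nondegenerate invariant form, the N=1 current algebra $\mathcal A(\mathfrak k)$ is defined by

$$[I_a{}_\lambda I_b]=I_{[a,b]}+\lambda\langle a,b\rangle,\qquad [\psi_a{}_\lambda I_b]=\psi_{[a,b]},\qquad [\psi_a{}_\lambda\psi_b]=(-1)^{p(a)}\langle a,b\rangle . \tag{2.1}$$

It has the Kac–Todorov supercurrent $\tau_{\mathfrak k}$, a sum of terms $I\psi$ and $\psi\psi\psi$, with [18]

$$[\tau_{\mathfrak k}{}_\lambda\psi_a]=I_a,\qquad [\tau_{\mathfrak k}{}_\lambda I_a]=(\partial+\lambda)\psi_a . \tag{2.2}$$

Write $B(\omega)$ for the bilinear in the $\psi$'s whose zero mode acts on them as a skew-adjoint operator $\omega$. In $\mathcal A(\mathfrak g)$, the fields $I_a-B(\operatorname{ad}a)$ commute with the $\psi$'s and form the current algebra of level $k$. Put $\tau=\tau_{\mathfrak g}$, and let $\ell$ be its Virasoro field.

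Give $\psi_a$ ghost number $-1$, $0$ or $+1$ according as $a$ has positive, zero or negative degree, and give the level $k$ currents ghost number zero. Superscripts will denote ghost number components. It is an old observation that $\tau^+$ is a Lie algebra cohomology differential [19]. We obtain the full BRST current from it by a shift.

The zero mode of the even field $\psi_f$ is locally nilpotent, so $\sigma=\exp(-\psi_{f(0)})$ is an automorphism. By (2.1) and (2.2),

$$\begin{aligned}\sigma\psi_a&=\psi_a+\langle f,a\rangle, & \sigma I_a&=I_a-\psi_{[f,a]}+\langle F,a\rangle,\\ \sigma\tau&=\tau+I_f+\psi_F, & \sigma\ell&=\ell+\tfrac12\partial\psi_f .\end{aligned} \tag{2.3}$$

Counting degrees gives $\tau=\tau^++\tau^0+\tau^-$ and $I_f=I_f^++I_f^0$. Therefore

$$\sigma\tau=d+K+\tau^-,\qquad d=\tau^++I_f^++\psi_F,\qquad K=\tau^0+I_f^0 . \tag{2.4}$$

Put $\Phi_a=-\psi_{[f,a]}$ for $a\in\mathfrak g_{1/2}$, and $\Phi_a=0$ in higher degrees. Then $[\Phi_a{}_\lambda\Phi_b]=\langle F,[a,b]\rangle$. For $a\in\mathfrak g_{>0}$, equations (2.2) and (2.3) give

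$$[\psi_a{}_\lambda d]=(-1)^{p(a)}\big(I_a^0+\Phi_a+\langle F,a\rangle\big). \tag{2.5}$$

An element of ghost number one is determined by its brackets with these antighosts, and (2.5) is the relation satisfied by the BRST current of [6]. So $\mathcal A(\mathfrak g)$, with differential $Q=d_{(0)}$, is the BRST complex of $W$ tensored with $\mathcal F(\mathfrak h)$.

For $a\in\mathfrak g_{<0}$ we have $I^0_a=J^{(a)}$. Thus $\mathcal S$ is the set of closed elements in the algebra generated by these currents and $\mathcal A(\mathfrak g_0)$. An element of $\mathcal S_{3/2}$ has the form $I_v^0+Y$ with $Y\in\mathcal A(\mathfrak g_0)$. We call $v$ its *symbol*.

### 2.2 The supercurrents

For $a\in\mathfrak g_0$ both $\psi_a$ and $I_a$ have ghost number zero. By (2.2), $\tau^\pm$ therefore commute with $\mathcal A(\mathfrak g_0)$, and $\tau^0-\tau_{\mathfrak g_0}$ commutes with these $\psi_a$. A field of ghost number zero that contains none of these $\psi_a$ has integral $\ell$-weight. Hence $\tau^0=\tau_{\mathfrak g_0}$, and $[\tau^+{}_\lambda\tau^0]=0$.

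Counting weight, degree and ghost number in (2.4) now gives $[d_\lambda K]=QK+\lambda\psi_\eta$ for some odd $\eta\in\mathfrak g_{-1/2}$. The ghost number one part of $[\sigma\tau_\lambda\sigma\tau]$ is $[d_\lambda K]+[K_\lambda d]=\partial\psi_f$. It follows that $QK=\frac12\partial\psi_{f+\eta}$.

For $a\in\mathfrak g_0$, (2.3) gives $Q\psi_a=-\psi_{[f,a]}$. Choose $\xi\in\mathfrak q$ with $[f,\xi]=\frac12(f+\eta)$. Then

$$G=\tau_{\mathfrak g_0}+I_f^0+\partial\psi_\xi \tag{2.6}$$

is closed and has symbol $f$. It also satisfies

$$[G_\lambda\psi_a]=I_a=J_a+B(\operatorname{ad}a)\qquad(a\in\mathfrak h). \tag{2.7}$$

From here on, $B$ refers to $\mathcal F(\mathfrak h)$.

An odd element $X\in\mathcal S_{3/2}$ is a sum of terms of the types $\Gamma_v$, $J\psi$, $\psi\psi\psi$ and $\partial\psi$. It is primary exactly when the last is absent, that is, when $X_{(1)}\psi_a=0$ for all $a\in\mathfrak h$. We then record $X$ as a triple: its symbol, an even map $\mathfrak h\to\mathfrak g^\natural$, and an alternating 3-form on $\mathfrak h$. The last two entries are read off from $X_{(0)}\psi_a$. By (2.7), $G$ is primary and

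$$G=(f,\iota,C),\qquad C(a,b,b')=\langle[a,b],b'\rangle, \tag{2.8}$$

where $\iota$ is the inclusion.

We check that $G$ is a supercurrent. The ghost number zero part of $(\sigma\tau)_{(0)}^2=\partial$ is $K_{(0)}^2+[Q,\tau^-_{(0)}]=\partial$. Hence $G_{(0)}^2=\partial$ on $\mathcal S$, and $Z=\frac12G_{(0)}G-L$ has $Z_{(0)}=0$. Skew-symmetry gives $G_{(1)}G=0$, so $L_1Z=0$. Skew-symmetry then gives $0=Z_{(0)}L=\partial Z$, and applying $L_1$ shows $Z=0$. Finally, applying $L_2$ to $G_{(0)}G=2L$ gives $G_{(2)}G=2c/3$.

There are essentially no other supercurrents. Let $X=(v,\iota',C')$ be one. The part of $X_{(0)}X$ of degree $-1$ is $I^0_{[v,v]}$, and it must agree with that of $G_{(0)}G$. So $v$ is a square root of $F$. Let $\mathfrak h_v$ and $G_v$ be the centralizer and supercurrent built from $v$, and let $P_v$ be the orthogonal projection of $\mathfrak g^\natural$ onto $\mathfrak h_v$.

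The part of $X_{(0)}X$ in $W_2\otimes1$ is $\Gamma_{v(0)}\Gamma_v$ plus the quadratic expression in the $J$'s with tensor $\iota'\iota'^*$. Comparison with $G_v$, together with free generation, gives $\iota'\iota'^*=P_v$. Since $\dim\mathfrak h_v=\dim\mathfrak h$, the map $\iota'$ is an isometry onto $\mathfrak h_v$.

Use it to identify the free fields. Then $X-G_v$ is a cubic $Y$ in the $\psi$'s. The part of $X_{(0)}X-G_{v(0)}G_v$ in $W_1\otimes\mathcal F_1$ is, up to signs, $2\sum_i J_{a^i}\,\psi_{a_i(0)}Y$, where the sum is over dual bases of $\mathfrak h_v$. It must vanish, so $Y=0$. We have shown:

*Up to an isometry of the free fields, every supercurrent of $\mathcal S$ is the field (2.8) for some square root of $F$.*

## 3. Quantum N=2 superVirasoro algebra

### 3.1 Realization of the second supercurrent

Call $G^2$ a *partner* of $G^1$ if $\cos t\,G^1+\sin t\,G^2$ is a supercurrent for all $t$. The real supercurrents of an N=2 algebra are partners. We recall the standard proof of the converse.

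For partners, skew-symmetry gives $[G^1{}_\lambda G^2]=(\partial+2\lambda)R$, where $R=\frac12G^1_{1/2}G^2$ is primary of weight one. Then $G^1_{1/2}R=\frac12L_1G^2=0$, and

$$2G^1_{-1/2}R=2L_0G^2-G^1_{1/2}\partial R=3G^2-G^1_{-1/2}R .$$

This, the same equation with 1 and 2 exchanged, and $2R_1R=-G^2_{3/2}G^2$ give

$$[R_\lambda G^1]=-G^2,\qquad [R_\lambda G^2]=G^1,\qquad [R_\lambda R]=-\tfrac c3\lambda . \tag{3.1}$$

These are the N=2 relations, with U(1) current $\mathrm iR$.

Every even field of weight one in $\mathcal S$ is $J_u+B(\omega)$, with $u\in\mathfrak g^\natural$ and $\omega$ both even. Its zero mode $\rho_{u,\omega}$ is a derivation that kills $L$ and acts on triples in the natural way. If $\rho^2G=-G$, then $\exp(t\rho)G=\cos t\,G+\sin t\,\rho G$, so $\rho G$ is a partner. By (3.1), every partner arises in this way. We must therefore solve

$$\rho^2G=-G. \tag{3.2}$$

Some Lie algebra is needed first. Write $\mathfrak g^\natural=\mathfrak h\perp\mathfrak p$. If $w\in\mathfrak g_{-1/2}$ and $[f,w]=0$, then (1.1) gives $[f,[e,w]]=w$. Taking $w=[f,y]$ with $y\in\mathfrak g^\natural$ shows that the projection onto $\mathfrak h$ is

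$$P=1-\operatorname{ad}e\operatorname{ad}f . \tag{3.3}$$

Now let $v\in\mathfrak g_{-1/2}$ be odd, with

$$[f,v]=0,\qquad [v,v]=-2|v|^2F . \tag{3.4}$$

Using $2[[e,v],v]=[e,[v,v]]$, we find

$$u_v:=-[e,v]\in\mathfrak p,\qquad [u_v,f]=v,\qquad [u_v,v]=-|v|^2f . \tag{3.5}$$

When $|v|^2=1$, the elements $u_v,v,[E,v]$ extend $\mathfrak s$ to a subalgebra $\mathfrak a\cong\mathrm{osp}(2|2)$. Every osp(2|2) containing $\mathfrak s$ comes from exactly one pair $\pm v$.

Fix such a unit $v$ and put $u=u_v$. Since $[\mathfrak h,\mathfrak p]\subset\mathfrak p$, the operator $\operatorname{ad}u$ on $\mathfrak h\oplus\mathfrak p$ has the form

$$A=\begin{pmatrix}0&\beta\\ \alpha&\gamma\end{pmatrix},\qquad \beta=-\alpha^*,\quad \gamma^*=-\gamma . \tag{3.6}$$

The centralizer of $\mathfrak a$ is $\mathfrak z=\ker\alpha$.

Suppose that $\rho=\rho_{u',\omega'}$ solves (3.2), and put $v=[u',f]$. The symbol of (3.2) says $[u',v]=-f$. Then $\cos t\,f+\sin t\,v$ is a square root of $F$ for all $t$, so $v$ is a unit solution of (3.4). By (3.5), $z=u'-u_v$ commutes with $f$ and $v$, so it lies in $\mathfrak z$. Thus

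$$\rho=\rho_{u,\omega}+I_{z(0)},\qquad \omega=\omega'-\operatorname{ad}z,$$

and $I_{z(0)}$ kills $G$. On the second entry of the triple,

$$\rho\iota=\begin{pmatrix}-\omega\\ \alpha\end{pmatrix},\qquad \rho^2\iota=\begin{pmatrix}\beta\alpha+\omega^2-[\operatorname{ad}z,\omega]\\ \gamma\alpha-2\alpha\omega\end{pmatrix}. \tag{3.7}$$

The operator $\beta\alpha+\omega^2$ is self-adjoint and the commutator is skew-adjoint. So (3.2) forces the commutator to vanish. Then $I_{z(0)}$ commutes with $\rho_{u,\omega}$ and may be dropped. What remains of $\rho^2\iota=-\iota$ is

$$\omega^2=-1-\beta\alpha,\qquad 2\alpha\omega=\gamma\alpha . \tag{3.8}$$

When (3.8) holds,

$$\iota_t:=\exp(tA)\,\iota\,\exp(-t\omega)=\mathrm e^{\mathrm it}\iota_++\mathrm e^{-\mathrm it}\iota_-,\qquad \iota_\pm=\frac12\begin{pmatrix}1\pm\mathrm i\omega\\ \mp\mathrm i\alpha\end{pmatrix}.$$

Regard $C$ as a form on all of $\mathfrak g^\natural$. It is invariant under $A$, so the third entry of $\exp(t\rho)G$ is its pullback by $\iota_t$. This pullback has frequencies $\pm1$ and $\pm3$. The last part of (3.2) says that the latter are absent:

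$$C\ \text{vanishes on}\ \iota_+\mathfrak h\ \text{and on}\ \iota_-\mathfrak h . \tag{3.9}$$

By (3.7), the field $\rho G$ determines $v$ and $\omega$. We conclude:

*The partners of $G$ correspond bijectively to the pairs $(v,\omega)$, where $v$ is a unit solution of (3.4) and $\omega$ is an even skew-adjoint operator on $\mathfrak h$ satisfying (3.8) and (3.9).*

These conditions do not involve the level. We say that the partner *comes from* the subalgebra $\mathfrak a$ determined by $v$.

### 3.2 Solution of the conditions

Put $f_t=\cos t\,f+\sin t\,v$ and $e_t=[E,f_t]$. By (3.3),

$$P_t:=\exp(tA)P\exp(-tA)=1-\operatorname{ad}e_t\operatorname{ad}f_t . \tag{3.10}$$

This has only the frequencies $0$ and $\pm2$. Hence $[A,[A,[A,P]]]=-4[A,P]$. The two lower blocks of this identity are

$$\gamma^2\alpha+4\alpha\beta\alpha=-4\alpha,\qquad \gamma\alpha\beta=\alpha\beta\gamma . \tag{3.11}$$

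Assume now that $\mathfrak z$ is nondegenerate, and write $\mathfrak h=\mathfrak z\perp\mathfrak m$. Then $\alpha$ is injective on $\mathfrak m$, and the image of $\beta$ is $\mathfrak m$. By (3.11), $\gamma$ preserves $\alpha\mathfrak m=\operatorname{Im}\alpha\beta$. So there is a unique operator $\omega_0$ on $\mathfrak m$ with $2\alpha\omega_0=\gamma\alpha$.

The first equation of (3.11) gives $\omega_0^2=-1-\beta\alpha$, and the second gives $2\omega_0\beta=\beta\gamma$. The adjoint of the defining equation is $-2\omega_0^*\beta=\beta\gamma$. Thus $\omega_0$ is skew-adjoint and solves (3.8) on $\mathfrak m$. By uniqueness it commutes with $\operatorname{ad}\mathfrak z$.

To treat (3.9), restrict $\iota_t$ and $\iota_\pm$ to $\mathfrak m$. Write $f_t=\mathrm e^{\mathrm it}f_++\mathrm e^{-\mathrm it}f_-$ and $e_\pm=[E,f_\pm]$. Let $\mathfrak k_\pm$ be the centralizer of $f_\pm$ in $\mathfrak g^\natural$. It is a subalgebra that contains $\mathfrak z$ and commutes with $e_\pm$. The extreme frequencies of $[f_t,\iota_t\mathfrak m]=0$ show that $\iota_\pm\mathfrak m\subset\mathfrak k_\pm$.

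Next, $P_t$ is $\iota_t\iota_t^*$ plus the constant projection onto $\mathfrak z$. Comparison with (3.10) gives

$$\iota_\pm\iota_\pm^*=-\operatorname{ad}e_\pm\operatorname{ad}f_\pm .$$

The map $\iota_\pm$ is injective on $\mathfrak m$ because $\alpha$ is, so its adjoint is onto. Therefore $\iota_\pm\mathfrak m\subset[e_\pm,\mathfrak g]$, which is orthogonal to $\mathfrak k_\pm$. It follows that

$$C(\mathfrak k_\pm,\mathfrak k_\pm,\iota_\pm\mathfrak m)=0 . \tag{3.12}$$

Any solution $\omega$ of (3.8) preserves $\mathfrak z$, and so equals $\omega_0$ on $\mathfrak m$. On $\mathfrak z$ it is an arbitrary even skew-adjoint operator of square $-1$. Such an operator is the same thing as a splitting $\mathfrak z=\mathfrak z_+\oplus\mathfrak z_-$ into isotropic subspaces $\mathfrak z_\pm=\iota_\pm\mathfrak z$.

By (3.12), condition (3.9) reduces to $\langle[\mathfrak z_\pm,\mathfrak z_\pm],\mathfrak z_\pm\rangle=0$. This says that $\mathfrak z_\pm$ are subalgebras, that is, that they form a Manin triple. So the partners of $G$ with symbol $v$ correspond to the Manin triples of $\mathfrak z$.

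Now consider the commutant $\mathcal S'$ of the copy of $\mathcal A(\mathfrak z)$ given by (2.7). By (2.7) and the N=1 relations, $G$ acts on $\mathcal A(\mathfrak z)$ as in (2.2). Hence $G'=G-\tau_{\mathfrak z}$ is a supercurrent of $\mathcal S'$. It contains no $\psi_z$ with $z\in\mathfrak z$, whereas every term of $\tau_{\mathfrak z}$ does. So

$$G'=(f,\iota|_{\mathfrak m},C|_{\mathfrak m}).$$

Extend $\omega_0$ by zero on $\mathfrak z$. Then $\rho=\rho_{u,\omega_0}$ kills $\mathcal A(\mathfrak z)$, and $\rho^2G'=-G'$ by (3.8) and (3.12). Thus $\rho G'$ is a partner of $G'$.

It is the only partner in $\mathcal S'$ with symbol $v$. Indeed, any such partner is $\rho_{u',\omega'}G'$ for a current in $\mathcal S'$, so $\omega'\mathfrak z=0$. As before, $u'-u=z\in\mathfrak z$, and $I_{z(0)}$ vanishes on $\mathcal S'$. Equation (3.7) then forces $\omega'-\operatorname{ad}z=\omega_0$ on $\mathfrak m$. This completes the proof of Theorem 2.

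The nondegeneracy assumption cannot be omitted. Embed osp(2|2) in sl(3|2) through $\mathbb C^{3|2}=\mathbb C^{2|2}\oplus\mathbb C$, with $\mathfrak s$ killing the second and third even basis vectors. In matrix units, $u=E_{21}-E_{12}$ and $h=E_{22}-E_{33}\in\mathfrak h$. Then $A^2h=2(E_{11}-E_{22})$ does not lie in $\mathfrak h+[u,\mathfrak h]$, so (3.8) has no solution. This embedding gives no N=2 structure on $\mathcal S$.

### 3.3 The reductions with N=2 symmetry

Up to parity, the simple $\mathfrak s$-modules are the super exterior powers $V_r=\Lambda^r\mathbb C^{1|2}$, of dimension $2r+1$. Each carries an even supersymmetric nondegenerate invariant form.

Up to parity, the nontrivial simple modules of $\mathfrak a\cong\mathrm{sl}(2|1)$ are the modules $\pi(b,j)$, with $b\in\mathbb C$ and $2j=1,2,\dots$ [20]. Here $j$ is the highest sl(2) spin and $b$ is the U(1) charge of that multiplet. The dimension is $8j$ if $b\ne\pm j$, and $4j+1$ otherwise. The dual of $\pi(b,j)$ is $\pi(-b,j)$. With suitable parities,

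$$S_r=\pi(\tfrac r2,\tfrac r2)\ \text{ restricts to }\ V_r,\qquad T_r=\pi(0,\tfrac r2)=\Lambda^r\mathbb C^{2|2}\ \text{ restricts to }\ V_r\oplus V_{r-1}.$$

The only self-dual simple modules, up to parity, are the trivial one and the $T_r$.

*Necessity.* For an $\mathfrak a$-module $M$, let $\nu(M)$ be the dimension of the generalized kernel of $Pu^2P$ on the $\mathfrak s$-invariants, where $P$ is the projection onto them. The number $\nu$ is additive in exact sequences and unchanged by duality. For the trivial module, $\nu=\dim=1$. For $T_r$ the dimension is $4r$ and $\nu=0$: there are no invariants if $r>1$, and $u^2=-1$ on the invariant line of $T_1$.

The composition factors of $\mathfrak g$ that are not self-dual occur in dual pairs. Therefore

$$\dim\mathfrak g\equiv\nu(\mathfrak g)\pmod 2 . \tag{3.13}$$

On $\mathfrak h$ we have $Pu^2P=\beta\alpha$. If (3.8) holds, its generalized kernel is the sum of the generalized eigenspaces of $\omega$ for $\pm\mathrm i$. These are dual to each other, so $\dim\mathfrak g$ is even.

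By Section 2.2, the first supercurrent of any N=2 structure has the form (2.8). Section 3.1 then supplies an osp(2|2) containing $E,x,F$. This proves the necessity in Theorem 1.

If $\mathfrak z$ is nondegenerate, the same argument applied to $\omega_0$ on $\mathfrak m$ gives

$$\dim\mathfrak z\equiv\dim\mathfrak g\pmod 2 . \tag{3.14}$$

*Sufficiency.* Suppose the conditions of Theorem 1 hold. After changing the square root, we may assume that $\mathfrak s$ lies in an osp(2|2). It is enough to find some $\mathfrak a\supset\mathfrak s$ whose centralizer is nondegenerate and has a triangular decomposition $\mathfrak n_-\oplus\mathfrak t\oplus\mathfrak n_+$. By this we mean that $\mathfrak t$ is even and abelian, and that $\mathfrak n_\pm$ are isotropic subalgebras normalized by $\mathfrak t$ and orthogonal to it.

By (3.14), $\dim\mathfrak t$ is then even, so $\mathfrak t$ splits into isotropic halves $\mathfrak t_\pm$. The subalgebras $\mathfrak t_\pm\oplus\mathfrak n_\pm$ form a Manin triple, and Theorem 2 applies. The algebras $D(2,1;\alpha)$ and $G(3)$ have dimensions 17 and 31, so three cases remain.

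**(a) sl(m|n) and psl(n|n).** In the second case, lift $\mathfrak s$ to sl(n|n) by complete reducibility. Write the defining module as $\bigoplus V_r\otimes M_r$. Let $\mathfrak a$ act through $S_r$ on each $V_r$, and trivially on $V_0$. Then $\mathfrak a$ commutes with $\bigoplus\mathrm{gl}(M_r)$, so $\mathfrak z=\mathfrak h$. This is nondegenerate, and triangular matrices give the decomposition. Note that here $\mathfrak a$ exists for every $\mathfrak s$.

**(b) osp(m|2n).** The defining module is $M=\bigoplus V_r\otimes\mathbb C^{m_r|2n_r}$, and these multiplicities determine it up to isometry. Let $\mu_r$ be the multiplicity of $T_r$ as a composition factor of $M$ for the given osp(2|2). Dual pairs of factors contribute evenly to each $m_r$. So $m_r-\mu_r-\mu_{r+1}$ is even and nonnegative for $r\geq1$, and $m_0\ge\mu_1$.

Let $q_r\in\{0,1\}$ be the parity of $m_r+m_{r+1}+\cdots$. It equals the parity of $\mu_r$. We obtain $m_r=q_r+q_{r+1}+2p_r$ with $p_r\ge0$ for $r\ge1$, and $m_0\ge q_1$. These relations are equivalent to

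$$m_{r-1}>0\quad\text{whenever } r\ge1\text{ and } m_r+m_{r+1}+\cdots\text{ is odd}. \tag{3.15}$$

Whenever (3.15) holds, the $\mathfrak a$-module

$$\bigoplus_{r\ge1}\Big(T_r^{\oplus q_r}\oplus (S_r\otimes\mathbb C^{p_r|n_r})\oplus (S_r\otimes\mathbb C^{p_r|n_r})^*\Big)\oplus\mathbb C^{m_0-q_1|2n_0}$$

is isometric to $M$ over $\mathfrak s$. For this embedding

$$\mathfrak z=\bigoplus_r\mathrm{gl}(p_r|n_r)\oplus\mathrm{osp}(m_0-q_1|2n_0).$$

It is nondegenerate because $\operatorname{sdim}S_r=\pm1$, and it has the usual triangular decomposition.

**(c) F(4).** The elements $f_\pm$ satisfy $[f_\pm,f_\pm]=0$. Since F(4) has defect one, each is conjugate to a root vector [21]. The odd part of F(4) is a minuscule module, so the stabilizers of the lines $\mathbb Cf_\pm$ are parabolic subgroups of the even group. Their intersection contains a maximal torus. We may choose one whose Lie algebra contains $x$, because $x$ is semisimple and preserves both lines.

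For this torus $f_\pm$ are root vectors, and so is $F$, a multiple of $[f_+,f_-]$. The element $E$ is determined by $x$ and $F$, so it belongs to the root opposite to that of $F$. Thus $\mathfrak a$ is generated by the root spaces of two non-orthogonal isotropic roots and their negatives.

It follows that $\mathfrak z$ is stable under the torus and the Chevalley automorphism. It is the sum of the nondegenerate subspace of the Cartan subalgebra orthogonal to the two roots and of root spaces occurring in opposite pairs. This is the required decomposition.

Theorem 1 is proved. Explicitly, at every non-critical level:

| $\mathfrak g$ | $\mathcal S$ is N=2 superconformal |
|---|---|
| sl(m\|n), $m\ne n$ | for every $f$ if $m+n$ is odd, and never otherwise |
| psl(n\|n) | for every $f$ |
| osp(m\|2n) | exactly when $\lfloor m/2\rfloor+n$ is even and (3.15) holds |
| F(4) | exactly when the sl(2) lies in an sl(2\|1) generated by root vectors |
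| $D(2,1;\alpha)$, $G(3)$ | never |

## 4. Quantum N=3 and N=4 superVirasoro algebras

Let $\mathfrak v\subset\mathfrak g_{-1/2}$ be an odd subspace of dimension $N-1\ge2$ on which (3.4) holds with a nondegenerate quadratic form. Assume that

$$\{h\in\mathfrak h:[h,v]=0\}\ \text{ is the same nondegenerate subalgebra }\mathfrak z\ \text{ for all }v\in\mathfrak v\setminus\{0\}. \tag{4.1}$$

Null vectors are included in this assumption.

The blocks $\alpha_v,\gamma_v$ of (3.6) are linear in $v$, and $\alpha_v$ is injective on $\mathfrak m$ for all $v\ne0$. By Section 3.2, the equation $2\alpha_v\omega_v=\gamma_v\alpha_v$ has a solution on $\mathfrak m$ for non-null $v$. Locally $\alpha_v$ has a holomorphic left inverse, so the solution extends holomorphically to $\mathfrak v\setminus\{0\}$. By Hartogs' theorem it extends to $\mathfrak v$. It is homogeneous of degree one, and hence linear.

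Consequently

$$G^{sf+v}=sG'+\rho_{u_v,\omega_v}G'$$

depends linearly on $sf+v$. It is a supercurrent of $\mathcal S'$ whenever $s^2+|v|^2=1$. This follows from Section 3.2 for non-null $v$, and by continuity in general. Take an orthonormal basis $f=v_1,v_2,\dots,v_N$, and write $L',c'$ for the Virasoro field and central charge of $\mathcal S'$. Then

$$[G^i{}_\lambda G^j]=\delta^{ij}\Big(2L'+\frac{c'}3\lambda^2\Big)+(\partial+2\lambda)R^{ij},\qquad R^{ij}=-R^{ji}. \tag{4.2}$$

Now suppose that $\mathbb Cf\oplus\mathfrak v=\mathfrak b_{-1/2}$ for a subalgebra $\mathfrak b\supset\mathfrak s$ isomorphic to osp(3|2) or psl(2|2). Thus $N=3$ or $4$. The algebra $\mathfrak b^\natural\cong\mathrm{sl}(2)$ acts on $\mathfrak b_{-1/2}$ as a triplet or as two doublets, respectively. We show that (4.2) closes linearly.

Let $\mathfrak r$ be the Lie algebra of even currents in $\mathcal S'$ whose zero modes act on the span of the $G^i$ as elements of $\mathfrak b^\natural$.

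This action is faithful. If $Y=J_z+B(\omega)\in\mathcal S'$ kills every $G^i$, the symbols give $z\in\mathfrak z$. The second entry of $G'$ gives $\omega=\operatorname{ad}z$ on $\mathfrak m$. So $Y$ lies in $\mathcal A(\mathfrak z)$ and also commutes with its Virasoro field, which forces $Y=0$.

Next, $R^{1j}\in\mathfrak r$. By (3.1), $\rho=-R^{1j}_{(0)}$ rotates $G^1$ and $G^j$, and it acts on the symbols in $\mathfrak b_{-1/2}$ as $\operatorname{ad}u_{v_j}$. Let $w\in\mathfrak v$ be a unit vector orthogonal to $v_j$. Then $G^w$ is a partner of $\exp(-t\rho)G^1$, so $\exp(t\rho)G^w$ is a partner of $G^1$. Its symbol is $w_t=\exp(t\operatorname{ad}u_{v_j})w\in\mathfrak v$. By the uniqueness proved in Section 3.2, it equals $G^{w_t}$, as required.

The $u_{v_j}$ generate $\mathfrak b^\natural$, so $\mathfrak r\cong\mathfrak b^\natural$. The map $v_i\wedge v_j\mapsto R^{ij}$ is $\mathfrak r$-equivariant, and $f\wedge\mathfrak v$ generates $\Lambda^2\mathfrak b_{-1/2}$ as a module. Hence every $R^{ij}$ lies in $\mathfrak r$. The level of $\mathfrak r$ is fixed by (3.1).

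The only product still undetermined is $\chi^{ijl}=R^{ij}_1G^l$. By (3.1), applied in every nondegenerate plane, it is totally antisymmetric.

For $N=4$ the $R^{1j}$ span $\mathfrak r$. Since $\chi^{1j1}=0$, all $\chi^{ij1}$ vanish. By antisymmetry all $\chi^{1jl}$ vanish, and so $\chi=0$. The fields $L'$, $G^i$ and $\mathfrak r$ thus obey the small N=4 relations.

For $N=3$ the field $\chi=\chi^{123}=G^3_{1/2}R^{12}$ is $\mathfrak r$-invariant. Invariance gives $[R^{ij}{}_\lambda\chi]=0$ and $G^i_{1/2}\chi=0$. Moreover

$$G^1_{-1/2}\chi=G^2_{1/2}G^3+R^{12}_1\partial R^{13}=2R^{23}+R^{12}_0R^{13}=R^{23},$$

and cyclically. Finally, $\chi_{1/2}\chi=R^{12}_1R^{12}=-c'/3$. These are the remaining N=3 relations. We have proved:

**Theorem 3.** *Under (4.1), the commutant $\mathcal S'$ has $N$ supercurrents obeying (4.2). If their symbols span $\mathfrak b_{-1/2}$ for $\mathfrak b\cong\mathrm{osp}(3|2)$ or $\mathrm{psl}(2|2)$, they generate the N=3 or the small N=4 superconformal algebra, respectively.*

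Here are two infinite families with $\mathfrak z=0$, so that $\mathcal S'=\mathcal S$.

*The N=3 family.* For $r\geq2$, the module $\Lambda^r\mathbb C^{3|2}$ embeds osp(3|2) in osp(4r−2|4r−2). It restricts to $V_r\oplus2V_{r-1}\oplus V_{r-2}$. So $\mathfrak h=\mathrm{so}(2)$, which is the rotation algebra of $\mathfrak v=\mathbb C^2$ and fixes no nonzero vector. Thus (4.1) holds. The corresponding W-algebra, tensored with one free fermion, is N=3 superconformal at every non-critical level.

*The N=4 family.* For $r\ge1$, the module $\Lambda^r\mathbb C^{2|2}$ of sl(2|2) embeds psl(2|2) in psl(2r|2r). It restricts to $V_r\oplus V_{r-1}$, so $\mathfrak h=0$. The W-algebra of psl(2r|2r) for the nilpotent element of Jordan type $(r+1,r-1\,|\,r,r)$ therefore has small N=4 symmetry for every $k\ne0$.

The formulas of [6,7] for central charges and levels give an independent check at $r=2$. For osp(6|6), with half the supertrace as the form, $c=6-3k$. The so(2) current has level $2-k=c/3$, as (3.1) requires. For psl(4|4), with the supertrace form, $c=-12k-6$. The sl(2) level is $-2k-1=c/6$, as the small N=4 algebra requires.

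## 5. Discussions

The N=2 symmetry found in [2] is the case $\mathfrak g=\mathfrak a$, $\mathfrak h=0$ of a general mechanism. The second supercurrent is a rotation of the first, and its existence is a finite-dimensional question that does not depend on the level. We have answered that question for all basic Lie superalgebras.

The answer confirms the expectation of [14] for the N=1 reduction, with two qualifications. The centralizer of the embedding must carry a Manin triple or be removed by a coset. Also, an embedding with degenerate centralizer can fail altogether.

Our existence statements pass to all quotients of $\mathcal S$. The non-existence statements concern the universal algebra, and a simple quotient at a special level may have more supersymmetry.

For $N\geq3$ we have given a sufficient condition only. Some condition is needed: osp(4|2) contains osp(3|2) with zero centralizer, yet by Theorem 1 none of its reductions is even N=2 superconformal. We have not treated the large N=4 algebra, whose basic example already needs an additional abelian supercurrent [8,10].
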